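\documentclass[11pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THM}{Main Theorem}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem*{COR}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\bv[1]{[\![#1]\!]}
\newcommand\cat{{}^\smallfrown}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\col}{Col}
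\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\p}{P}

\subjclass[2020]{Primary 03E05; Secondary 03E35, 03E55}
\title{Which notions of forcing add a Souslin tree without GCH?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brodsky and Rinot isolated a class of notions of forcing, all of which add a $\lambda^+$-Souslin tree provided that $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$.

We remove the hypothesis $2^\lambda=\lambda^+$ for all members of the class that have size $\lambda$ and, when $\lambda$ is not Mahlo, for all strongly $\lambda$-centered members. Assuming large cardinals, we show that it cannot be removed for the whole class. For Radin forcing we find the exact dividing line: a measure sequence of length at least $\lambda^+$ always adds a $\lambda^+$-Souslin tree, while consistently no shorter sequence does. In particular, Prikry forcing need not add one.
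\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Shelah \cite{Sh}, a Cohen real adds an $\aleph_1$-Souslin tree, whatever the size of the continuum. Brodsky and Rinot \cite{BR} proved a broad analogue at uncountable cardinals. Its statement requires two definitions from their paper.

\begin{defn}\label{class}
Let $\lambda$ be regular and uncountable. A notion of forcing $\mathbb P$ belongs to $\mathbb C_\lambda$ iff:
\begin{enumerate}
\item $|\mathbb P|\le2^\lambda$ and $\mathbb P$ has the $\lambda^+$-cc;
\item $\mathbb P$ adds a cofinal $\Lambda\s\lambda$ such that no ground model $f:\lambda\to\lambda$ satisfies $\min(\Lambda\setminus(\xi+1))\le f(\xi)$ for all $\xi\in\Lambda$.
\end{enumerate}
\end{defn}

\begin{defn}
Let $T$ be stationary in a regular uncountable $\kappa$, and let $\lambda\le\kappa$ be an ordinal. Then $\p^*(T,\lambda)$ says that one can assign to each nonzero limit $\alpha<\kappa$ a nonempty set $\mathcal C_\alpha$ of fewer than $\kappa$ clubs in $\alpha$, each of order-type $\le\lambda$, so that:
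\begin{enumerate}
\item $C\cap\delta\in\mathcal C_\delta$ whenever $C\in\mathcal C_\alpha$ and $\delta\in\acc(C)$;
\item for each cofinal $A\s\kappa$ there is a club $E\s\kappa$ such that, for $\alpha\in T\cap E$, the set $\mathcal C_\alpha$ has a single element $C$, and for all $\sigma<\otp(C)$ there are cofinally many $\beta\in C$ with $\suc_\sigma(C\setminus\beta)\s A$.
\end{enumerate}
\end{defn}

\begin{thm}[Brodsky and Rinot, {\cite[Theorem~3.4 and Proposition~A]{BR}}]\label{BRthm}
Let $\lambda=\lambda^{<\lambda}$ be uncountable with $2^\lambda=\lambda^+$, and put $\kappa:=\lambda^+$ and $T:=E^\kappa_\lambda$. Every $\mathbb P\in\mathbb C_\lambda$ forces $\p^*(T,\lambda)+\diamondsuit(\kappa)$, and therefore adds a $\kappa$-Souslin tree.
\end{thm}

This is the strong form of the Main Theorem of \cite{BR}, which is stated there with the weaker principle $\boxtimes^*(\kappa)$ in place of $\p^*(T,\lambda)$. The tree is built using $\diamondsuit(\kappa)$, and $\diamondsuit(\kappa)$ fails in every $\kappa$-cc extension if $2^\lambda>\lambda^+$. Accordingly, later work along this route, such as \cite{Ri} and \cite{HRY}, retains the hypothesis $2^\lambda=\lambda^+$. Lambie-Hanson and Rinot \cite{LR} do without it for a successor cardinal $\lambda$, but assume $\diamondsuit(\lambda)$ and Baumgartner's square $\square^B_\lambda$ instead.

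One would like to say that, as in Shelah's theorem, the members of $\mathbb C_\lambda$ add a Souslin tree regardless of the value of $2^\lambda$. We prove that this is true for a large part of the class, and that it is consistently false for the class as a whole.

\begin{defn}
A notion of forcing $\mathbb P$ is \emph{strongly $\lambda$-centered} iff $\mathbb P=\bigcup_{i<\lambda}P_i$, where any fewer than $\lambda$ conditions from the same $P_i$ have a common extension in $\mathbb P$.
\end{defn}

\begin{THM}
Let $\lambda=\lambda^{<\lambda}$ be uncountable, and put $\kappa:=\lambda^+$ and $T:=E^\kappa_\lambda$. Suppose that $\mathbb P\in\mathbb C_\lambda$, and that one of the following holds:
\begin{enumerate}
\item $|\mathbb P|\le\lambda$;
\item $\mathbb P$ is strongly $\lambda$-centered, and some stationary subset of $\lambda$ reflects at no regular cardinal below $\lambda$.
\end{enumerate}
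Then, in $V^{\mathbb P}$, $\p^*(T,\lambda)$ holds and there is a $\kappa$-Souslin tree.
\end{THM}

Thus, for these notions of forcing, every conclusion of Theorem~\ref{BRthm} other than $\diamondsuit(\kappa)$ survives. The requirement on $\lambda$ in Clause~(2) is met whenever some club in $\lambda$ contains no regular cardinal, and in particular by all successor cardinals. For $\mathbb P=\add(\lambda,1)$, the tree can also be obtained by a routine adaptation of Todorcevic's proof \cite{To87} of Shelah's theorem, and we regard that case as known.

If $\lambda$ stays regular, the closure points of a function that no ground model function bounds witness Definition~\ref{class}(2). This is \cite[Proposition~3.1(1)]{BR}, whose proof uses no cardinal arithmetic. Since our proofs do not use the bound $|\mathbb P|\le 2^\lambda$, we get:

\begin{COR}
Let $\lambda=\lambda^{<\lambda}$ be a successor cardinal. Every strongly $\lambda$-centered notion of forcing that preserves $\lambda$ and adds an unbounded function in ${}^\lambda\lambda$ adds a $\lambda^+$-Souslin tree.
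\end{COR}

For instance, under the continuum hypothesis alone, adding a fast club to $\omega_1$ adds an $\aleph_2$-Souslin tree.

The other principal examples in \cite{BR} are Prikry, Magidor and Radin forcing. They belong to $\mathbb C_\lambda$ and are strongly $\lambda$-centered, but now $\lambda$ is measurable. The first two are the instances of the third in which the measure sequence has length $1$ and length ${<}\lambda$, respectively. Here the answer depends on the length.

\begin{THMA}
Radin forcing with a measure sequence on $\lambda$ of length at least $\lambda^+$ adds a $\lambda^+$-Souslin tree.
\end{THMA}

\begin{THMB}
Suppose that $\lambda<\kappa$ are supercompact, and that there is a Mahlo cardinal above $\kappa$. Then, in some forcing extension, $\lambda$ is supercompact, $2^\lambda=\lambda^{++}$, and Radin forcing with any measure sequence on $\lambda$ of nonzero length less than $\lambda^+$ forces that there are no $\lambda^+$-Souslin trees.

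In particular, this applies to Prikry forcing with any normal measure on $\lambda$.
\end{THMB}

So the bound $\lambda^+$ in Theorem~A is optimal, and the requirement on $\lambda$ in Clause~(2) of the Main Theorem cannot be omitted. Neither can the requirement on $\mathbb P$:

\begin{THMC}
Suppose that there is a Mahlo cardinal above a supercompact cardinal. Then, in some forcing extension, for the least strongly inaccessible cardinal $\lambda$, there is a $({<}\lambda)$-directed-closed $\mathbb P\in\mathbb C_\lambda$ forcing that there are no $\lambda^+$-Souslin trees.
\end{THMC}

We have not tried to optimize the large cardinal hypotheses. We do not know whether the Corollary holds for every uncountable $\lambda=\lambda^{<\lambda}$ whose regularity is preserved.

\subsection*{Notation}
We let $E^\kappa_\lambda:=\{\alpha<\kappa\mid\cf(\alpha)=\lambda\}$. For a set of ordinals $C$, $\acc(C)$ consists of the nonzero $\alpha\in C$ with $\sup(C\cap\alpha)=\alpha$, and $\suc_\sigma(C)$ consists of the $\alpha\in C$ for which $\otp(C\cap\alpha)$ is a successor ordinal $\le\sigma$. A function is \emph{$({<}\lambda)$-to-one} iff all its fibers have size ${<}\lambda$. Stronger conditions are smaller, filters are proper, and $\bv{\varphi}$ is the Boolean value of $\varphi$. A \emph{$\kappa$-Souslin tree} is a tree of height $\kappa$ with neither chains nor antichains of size $\kappa$.

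\section{A construction of a Souslin tree without diamond}

In Sections 2--4, $\lambda=\lambda^{<\lambda}$ is uncountable and $\kappa:=\lambda^+$, both as computed in $V$. We allow $\lambda$ to be singularized or collapsed in the extension.

As $\lambda$ is regular, there is a sequence $\langle e_\alpha:\alpha\to\lambda\mid\alpha<\kappa\rangle$ of $({<}\lambda)$-to-one functions, any two of which disagree at fewer than $\lambda$ points of their common domain (see \cite[\S6.2]{To07}). Given such a sequence, let $\mathcal T$ be the set of all $t:\alpha\to\lambda$, for $\alpha<\kappa$, that differ from $e_\alpha$ at fewer than $\lambda$ points. We call $\mathcal T$ a \emph{coherent family for $\lambda$}. It is closed under initial segments, its members are $({<}\lambda)$-to-one, and at most $\lambda$ of them have any given domain. For $t,t'\in\mathcal T$, put
$$d(t,t'):=\sup\{\max\{t(\gamma),t'(\gamma)\}\mid\gamma\in\dom(t)\cap\dom(t'),\ t(\gamma)\neq t'(\gamma)\}<\lambda.$$

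Todorcevic \cite{To87} composes such functions, for $\lambda=\omega$, with a Cohen real. We follow this idea, but let the outer function depend on the coordinate, and assemble it from pieces of the following kind.

\begin{defn}
A function $\psi:\kappa\to\lambda$ \emph{guesses $t\in\mathcal T$ at $\xi$} iff $\psi(\gamma)=t(\gamma)$ whenever $t(\gamma)<\xi$.

An \emph{instruction} is a triple $(\xi,\zeta,\psi)$ with $2\le\xi<\zeta<\lambda$ and $\psi:\kappa\to\lambda$. Its \emph{interval} is $[\xi,\zeta)$. It \emph{captures} a pair $t,t'\in\mathcal T$ iff $\psi$ guesses both $t$ and $t'$ at $\xi$, and $d(t,t')<\zeta$.
\end{defn}

\begin{prop}\label{tree}
Let $\mathcal T\in V$ be a coherent family for $\lambda$. Suppose that in a $\kappa$-cc extension $V[G]$ there is a set $\mathcal I$ of instructions with pairwise disjoint intervals, such that every $X\s\mathcal T$ of size $\kappa$ has two distinct elements that are captured by a member of $\mathcal I$.

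Then there is a $\kappa$-Souslin tree in $V[G]$.
\end{prop}
\begin{proof}
Work in $V[G]$. For $\gamma<\kappa$, define $h_\gamma:\lambda\to2$ by recursion on $\eta<\lambda$:
\begin{itemize}
\item[$\br$] If $\eta$ is in the interval of $(\xi,\zeta,\psi)\in\mathcal I$, let $h_\gamma(\eta):=h_\gamma(\psi(\gamma))$ in case $\psi(\gamma)<\xi$, and let $h_\gamma(\eta):=0$ otherwise.
\item[$\br$] If $\eta$ is in no such interval, let $h_\gamma(\eta):=\min\{\eta,1\}$.
\end{itemize}
For $t\in\mathcal T$, define $t^*:\dom(t)\to2$ by $t^*(\gamma):=h_\gamma(t(\gamma))$. Then $\mathcal T^*:=\{t^*\mid t\in\mathcal T\}$ is a downward-closed subtree of ${}^{<\kappa}2$ of height $\kappa$.

\begin{claim}
If $(\xi,\zeta,\psi)\in\mathcal I$ captures $t_0,t_1$, then $t_0^*$ and $t_1^*$ are comparable.
\end{claim}
\begin{proof}
Suppose that $t_0(\gamma)\ne t_1(\gamma)$, so that both values are below $\zeta$. Let $i<2$. If $t_i(\gamma)\ge\xi$, then $t_i^*(\gamma)=h_\gamma(\xi)$, since $h_\gamma$ is constant on $[\xi,\zeta)$. If $t_i(\gamma)<\xi$, then $t_i(\gamma)=\psi(\gamma)$, and again $t_i^*(\gamma)=h_\gamma(\psi(\gamma))=h_\gamma(\xi)$. So $t_0^*(\gamma)=t_1^*(\gamma)$.
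\end{proof}

It follows that $\mathcal T^*$ has no antichain of size $\kappa$. For $t\in\mathcal T$ and $i<2$, we have $t\cat\langle i\rangle\in\mathcal T$ and $(t\cat\langle i\rangle)^*=t^*\cat\langle i\rangle$. Hence every node splits, and a chain of size $\kappa$ would yield an antichain of size $\kappa$.
\end{proof}

\section{Proof of the Main Theorem}

Let $F$ be a $\lambda$-complete filter on a complete Boolean algebra $\mathbb B$. An element of $\mathbb B$ is \emph{$F$-null} iff its complement is in $F$, and is \emph{$F$-positive} otherwise. A positive element is compatible with every member of $F$, and a join of fewer than $\lambda$ null elements is null.

\begin{defn}
A name $\dot Y$ for a subset of $\lambda$ is \emph{spread over $F$} iff there is $\xi<\lambda$ such that $\bv{v=\min(\dot Y\setminus\xi)}$ is $F$-positive for cofinally many $v<\lambda$.

A nonzero $b\in\mathbb B$ is \emph{good} iff there are a name $\dot Y$ and a family $\mathcal F$ of at most $\lambda$ many $\lambda$-complete filters, such that $\dot Y$ is spread over each $F\in\mathcal F$, and every nonzero $b'\le b$ belongs to some $F\in\mathcal F$.
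\end{defn}

The Main Theorem is the conjunction of the next two lemmas.

\begin{lemma}
A good element forces that there is a $\kappa$-Souslin tree and that $\p^*(T,\lambda)$ holds, where $T:=(E^\kappa_\lambda)^V$.
\end{lemma}
\begin{proof}
Let $\dot Y$ and $\mathcal F$ witness that $b$ is good. Below $b$ the algebra has the $\kappa$-cc, so $\kappa$ remains regular and $T$ remains stationary. For $F\in\mathcal F$, fix $\xi_F$ witnessing that $\dot Y$ is spread over $F$. Any larger ordinal below $\lambda$ is a witness too, so we may assume that $\xi_F\ge2$.

Fix a coherent family $\mathcal T$ for $\lambda$. By the Engelking--Kar\l owicz theorem \cite{EK}, fix $\Psi\s{}^\kappa\lambda$ of size $\lambda$ such that every partial function from $\kappa$ to $\lambda$ of size ${<}\lambda$ has an extension in $\Psi$.

There are $\lambda$ many quadruples $(F,\psi,x,\zeta)\in\mathcal F\times\Psi\times[\lambda]^{<\lambda}\times\lambda$. Recursively assign to them pairwise distinct ordinals $v<\lambda$ such that $v>\max\{\xi_F,\sup(x),\zeta\}$ and $\bv{v=\min(\dot Y\setminus\xi_F)}$ is $F$-positive. For the ordinal $v$ assigned to $(F,\psi,x,\zeta)$, write $\xi_v:=\xi_F$, $\psi_v:=\psi$ and $x_v:=x$. In the extension, call an assigned ordinal $v$ \emph{active} iff $v=\min(Y\setminus\xi_v)$. If $v<v'$ are active, then $v<\xi_{v'}$, since $v\in Y$. By construction:
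\begin{itemize}
\item[$(\dagger)$] For all $F\in\mathcal F$, $\psi\in\Psi$ and $x\in[\lambda]^{<\lambda}$, there are cofinally many $v<\lambda$ such that $(\xi_v,\psi_v,x_v)=(\xi_F,\psi,x)$ and $\bv{v\text{ is active}}$ is $F$-positive.
\end{itemize}

\begin{claim}
$b$ forces that $\mathcal I:=\{(\xi_v,v,\psi_v)\mid v\text{ is active}\}$ is as in Proposition~\ref{tree}.
\end{claim}
\begin{proof}
We have seen that the intervals are pairwise disjoint. Suppose that a nonzero $b'\le b$ forces that $\dot X\s\mathcal T$ has size $\kappa$. Then $b_t:=b'\wedge\bv{t\in\dot X}$ is nonzero for $\kappa$ many $t\in\mathcal T$. For each such $t$, choose $F_t\in\mathcal F$ containing $b_t$, and $\psi^t\in\Psi$ that guesses $t$ at $\xi_{F_t}$. The latter exists because $t$ is $({<}\lambda)$-to-one.

Pick $t\neq t'$ that were given the same pair $(F,\psi)$. By $(\dagger)$, there is $v>d(t,t')$ with $(\xi_v,\psi_v)=(\xi_F,\psi)$ such that $b_t\wedge b_{t'}\wedge\bv{v\text{ is active}}$ is nonzero. This element forces that $t,t'$ are in $\dot X$ and are captured by a member of $\mathcal I$.
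\end{proof}

So $b$ forces that there is a $\kappa$-Souslin tree. For $\p^*(T,\lambda)$, we fill the gaps of a club with small ground model sets, as in \cite[Theorem~3.4]{BR}. In $V$, fix for each $\alpha\in T$ a surjection $g_\alpha:\lambda\to\alpha$ and an increasing, continuous and cofinal $\pi_\alpha:\lambda\to\alpha$. In the extension, let $L$ be the set of $\eta<\lambda$ that lie in no open interval $(\xi_v,v)$ with $v$ active. Note that $L$ is cofinal in $\lambda$. Let $C_\alpha$ be the closure in $\alpha$ of
$$\pi_\alpha[L]\cup\bigcup\{g_\alpha[x_v]\cap(\pi_\alpha(\xi_v),\pi_\alpha(v))\mid v\text{ is active}\}.$$

\begin{claim}
For $\alpha\in T$, we have $\otp(C_\alpha)\le\lambda$ and $\acc(C_\alpha)\cap T=\emptyset$. For $\delta<\kappa$, we have $|\{C_\alpha\cap\delta\mid\alpha\in T,\ \alpha>\delta\}|<\kappa$.
\end{claim}
\begin{proof}
Given $\delta<\alpha$, pick $\eta\in L$ with $\pi_\alpha(\eta)\ge\delta$. Only active $v\le\eta$ contribute to $C_\alpha\cap\delta$, and for those $x_v\s\eta$. Thus $C_\alpha\cap\delta$ can be computed, uniformly in $\alpha$, from the two functions
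$$\langle\min\{\pi_\alpha(i),\delta\}\mid i\le\eta\rangle\quad\text{and}\quad\langle\min\{g_\alpha(i),\delta\}\mid i\le\eta\rangle.$$
They belong to $V$, where there are only $\lambda$ many such pairs. This proves the second assertion. Also, $C_\alpha\cap\delta$ is contained in the closure of the union of their ranges, a set that has size ${<}\lambda$ in $V$. As $\delta<\alpha$ was arbitrary, the first assertion follows.
\end{proof}

For $\delta\in T$, let $\mathcal C_\delta:=\{C_\delta\}$. For any other nonzero limit $\delta<\kappa$, let $\mathcal C_\delta$ consist of the sets $C_\alpha\cap\delta$ with $\alpha\in T$ and $\delta\in\acc(C_\alpha)$, together with the clubs in $\delta$ from $V$ of order-type ${<}\lambda$. By the last claim, only Clause~(2) of $\p^*(T,\lambda)$ remains to be verified.

Suppose that $b$ forces $\dot A$ to be cofinal in $\kappa$. For $F\in\mathcal F$, put $A_F:=\{\gamma\mid\bv{\gamma\in\dot A}\in F\}$. Let $E$ be the club of all $\alpha<\kappa$ such that $\sup(A_F\cap\alpha)=\alpha$ whenever $A_F$ is cofinal in $\kappa$. Let $\alpha\in T\cap E$, $\epsilon<\alpha$, $\sigma<\lambda$ and a nonzero $b'\le b$ be arbitrary.

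As $b'\wedge\bv{\gamma\in\dot A}$ is nonzero for $\kappa$ many $\gamma$, there is $F\in\mathcal F$ such that $b'\in F$ and $A_F$ is cofinal. Choose $a\s A_F\cap\alpha$ of order-type $\sigma+1$ with $\min(a)>\max\{\epsilon,\pi_\alpha(\xi_F)\}$, and $x\in[\lambda]^{<\lambda}$ with $g_\alpha[x]=a$. By $\lambda$-completeness, $\bv{a\s\dot A}\in F$. So, by $(\dagger)$, there is $v$ with $(\xi_v,x_v)=(\xi_F,x)$ and $\pi_\alpha(v)>\max(a)$ for which
$$b'\wedge\bv{a\s\dot A}\wedge\bv{v\text{ is active}}\ne0.$$
This element forces that $C_\alpha\cap[\min(a),\max(a)]$ is the closure of $a$, and hence that $\suc_\sigma(C_\alpha\setminus\min(a))\s a\s\dot A$. By density, $E$ is as required.
\end{proof}

\begin{lemma}
Let $\mathbb P$ be as in the Main Theorem, and let $\mathbb B$ be its Boolean completion. Then the good elements are dense in $\mathbb B$.
\end{lemma}
\begin{proof}
Let $\dot\Lambda$ name a set as in Definition~\ref{class}(2).

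(1) Suppose that $|\mathbb P|\le\lambda$. Let $\mathcal F$ consist of the principal filters generated by the conditions $p\in\mathbb P$. If $\dot\Lambda$ were not spread over the filter of $p$, then for each $\xi<\lambda$ some $f(\xi)<\lambda$ would bound all values of $\min(\dot\Lambda\setminus(\xi+1))$ that are possible below $p$. This contradicts the choice of $\dot\Lambda$. So every nonzero element is good.

(2) Suppose that $\mathbb P=\bigcup_{i<\lambda}P_i$ is strongly $\lambda$-centered, and that $\Gamma\s\acc(\lambda)$ is a stationary set that reflects at no regular cardinal below $\lambda$. Each $P_i$ generates a $\lambda$-complete filter on $\mathbb B$. Let $\mathcal F_0$ be the family of these filters, so that $\bigcup\mathcal F_0=\mathbb B\setminus\{0\}$. Fix a nonzero $b_0\in\mathbb B$.

\begin{claim}
There are a nonzero $b\le b_0$, a family $\mathcal F\s\mathcal F_0$ whose union contains all nonzero $b'\le b$, and a name $\dot D$ for a closed cofinal subset of $\lambda$, such that for each $F\in\mathcal F$, $\bv{v\notin\dot D}$ is $F$-positive for all large enough $v<\lambda$.
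\end{claim}
\begin{proof}
Let $\dot D_0$ name the closure of $\dot\Lambda$ in $\lambda$. It is forced to contain no cofinal set $C$ from $V$, as is seen by considering $f(\xi):=\min(C\setminus(\xi+1))$. For $F\in\mathcal F_0$, the set $E_F:=\{v<\lambda\mid\bv{v\in\dot D_0}\in F\}$ is closed in $\lambda$, by $\lambda$-completeness. Let $\mathcal F_1$ consist of those $F$ for which $E_F$ is bounded.

$\br$ If every nonzero $b'\le b_0$ is in $\bigcup\mathcal F_1$, then $b_0$, $\mathcal F_1$ and $\dot D_0$ are as required.

$\br$ Otherwise, pick a nonzero $b\le b_0$ outside $\bigcup\mathcal F_1$. Then $\mathcal F:=\mathcal F_0\setminus\mathcal F_1$ covers all nonzero $b'\le b$. By diagonal intersection, fix a club $E$ such that $E\setminus E_F$ is bounded for all $F\in\mathcal F$. Let $\dot D$ name the closure of $E\setminus\dot D_0$, which is forced to be cofinal. If $E\setminus\eta\s E_F$ and $v>\eta$, then $\bv{E\cap[\eta,v]\s\dot D_0}$ is in $F$, and it forces that $v\notin\dot D$.
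\end{proof}

We show that $b$ is good, using walks on ordinals \cite{To87}. In $V$, let $C_{\eta+1}:=\{\eta\}$ for $\eta<\lambda$. For a singular limit $\eta<\lambda$, let $C_\eta$ be a club in $\eta$ with $\otp(C_\eta)<\min(C_\eta)$. For an infinite regular $\eta<\lambda$, let $C_\eta$ be a club in $\eta$ disjoint from $\Gamma$. In the extension, let $C_\lambda:=D$.

The \emph{walk} to $v<\lambda$ is the sequence $\lambda=\zeta_0>\dots>\zeta_n=v$ given by $\zeta_{k+1}:=\min(C_{\zeta_k}\setminus v)$. Put
$$\rho_0(v):=\langle\otp(C_{\zeta_k}\cap v)\mid k<n\rangle\quad\text{and}\quad W_v:=\{\zeta_k\mid0<k<n\}.$$
By the choice of the clubs, if $v\in\Gamma\setminus D$, then all entries of $\rho_0(v)$ are smaller than $v$.

\begin{claim}\label{walk}
For each $F\in\mathcal F$ there is $\xi_F<\lambda$ such that, for cofinally many $v\in(\xi_F,\lambda)$, there are an $F$-positive $c\in\mathbb B$ and a finite $a\s(v,\lambda)$ satisfying:
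\begin{enumerate}[(i)]
\item $c$ decides $|\dot W_v|$, and forces that $v\in\dot W_w$ for all $w\in[\xi_F,v)$;
\item $c\wedge\bv{w\in\dot W_v}$ is $F$-null for all $w\in\lambda\setminus a$.
\end{enumerate}
\end{claim}
\begin{proof}
Call $\sigma\in{}^{<\omega}\lambda$ \emph{frequent} iff $\bv{\rho_0(v)=\sigma}$ is positive for cofinally many $v$. For each large enough $v\in\Gamma$, $\bv{v\notin\dot D}$ is positive, so that $\bv{\rho_0(v)=\sigma}$ is positive for some $\sigma\in{}^{<\omega}v$. By Fodor's lemma, there is a frequent sequence, say of length $m$. The sequences of length $\le m$ are well-ordered lexicographically. Let $\sigma$ be the least frequent one among them, and put
$$\Sigma:=\{(\sigma\restriction k)\cat\langle i\rangle\mid k<\dom(\sigma),\ i<\sigma(k)\}.$$
This set has size ${<}\lambda$ and no frequent member. So there is $\xi_F<\lambda$ such that $\bv{\rho_0(w)\in\Sigma}$ is null for all $w\ge\xi_F$. Hence, for cofinally many $v>\xi_F$, the element
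$$c_v:=\bv{\rho_0(v)=\sigma\text{, and }\rho_0(w)\notin\Sigma\text{ for all }w\in[\xi_F,v)}$$
is positive.

Force below $c_v$, and let $\zeta_0>\dots>\zeta_n$ be the walk to $v$. Suppose that $C_{\zeta_k}$ meets $[\xi_F,v)$ for some $k<n$. Take the least such $k$, and $w$ in the intersection. Then the walk to $w$ is $\zeta_0,\dots,\zeta_k,w$, and $\rho_0(w)\in\Sigma$, which is impossible. So there is no such $k$, and the walk to any $w\in[\xi_F,v)$ passes through $v$. That is, $c_v$ satisfies (i).

As $c_v$ decides $|\dot W_v|$, there is a maximal finite $a$ for which $c:=c_v\wedge\bv{a\s\dot W_v}$ is positive. Then $c$ and $a$ satisfy (i) and (ii).
\end{proof}

Partition $\lambda$ into $\lambda$ many blocks of size $\lambda$. Fix a sequence $\langle F_\iota\mid\iota<\lambda\rangle$ of members of $\mathcal F$ that is constant on each block, and takes each value in $\mathcal F$ on $\lambda$ many blocks. Recursively choose $(v_\iota,c_\iota,a_\iota)$ as in Claim~\ref{walk} for $F_\iota$, with $v_\iota$ above all members of $\{v_{\iota'}\}\cup a_{\iota'}$ for $\iota'<\iota$. Then $\{v_\iota\mid\iota<\lambda\}$ is disjoint from every $a_\iota$.

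Using $\lambda^+$ many eventually different choice functions for the blocks, we obtain a family $\mathcal Z$ of $\lambda^+$ many subsets of $\{v_\iota\mid\iota<\lambda\}$ such that:
\begin{itemize}
\item $|Z\cap Z'|<\lambda$ for distinct $Z,Z'\in\mathcal Z$;
\item for all $Z\in\mathcal Z$ and $F\in\mathcal F$, there are $\lambda$ many $\iota$ with $v_\iota\in Z$ and $F_\iota=F$.
\end{itemize}
Put $c_{\iota,Z}:=c_\iota\wedge\bv{\dot W_{v_\iota}\cap Z=\emptyset}$. By (ii), $c_\iota\wedge\bv{\dot W_{v_\iota}\cap Z\cap Z'\neq\emptyset}$ is $F_\iota$-null for distinct $Z,Z'$. Thus, if $c_{\iota,Z}$ is $F_\iota$-null for $k<\omega$ different sets $Z$, then some nonzero element below $c_\iota$ forces that $|\dot W_{v_\iota}|\ge k$. By (i), for each $\iota$ there are only finitely many such $Z$. So we may fix $Z\in\mathcal Z$ such that $c_{\iota,Z}$ is $F_\iota$-positive for all $\iota<\lambda$.

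Let $\dot Y$ name $\{v\in Z\mid W_v\cap Z=\emptyset\}$. If $v_\iota\in Z$, then $c_{\iota,Z}$ forces that $v_\iota\in\dot Y$ and, by (i), that $\dot Y\cap[\xi_{F_\iota},v_\iota)=\emptyset$. Therefore $\dot Y$ is spread over each $F\in\mathcal F$.
\end{proof}

\section{Radin forcing}

We recall the setting, referring to \cite[\S5]{Gi} for the basic theory. Let $j:V\to M$ be an elementary embedding with critical point $\lambda$. A \emph{measure sequence} on $\lambda$ of length $\theta$, derived from $j$, has the form $\vec U=\langle\lambda\rangle\cat\langle U(\tau)\mid\tau<\theta\rangle$, where for each $\tau<\theta$, the sequence $\vec U\restriction\tau:=\langle\lambda\rangle\cat\langle U(\tau')\mid\tau'<\tau\rangle$ is in $M$, and
$$U(\tau)=\{A\s V_\lambda\mid\vec U\restriction\tau\in j(A)\}.$$
For a measure sequence $u$, let $\nu(u)$ be its first entry and $\lh(u)$ its length. If $\lh(u)>0$, let $F(u)$ be the intersection of its measures. We assume that $\theta>0$, and write $F:=F(\vec U)$. This filter is $\lambda$-complete and \emph{normal}: if $A_x\in F$ for all $x\in V_\lambda$, then $\{u\mid\forall x\in V_{\nu(u)}\,(u\in A_x)\}\in F$. In addition, for every $A\in F$, the following set is in $F$:
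$$A^\circ:=\{u\in A\mid\lh(u)=0\text{ or }A\cap V_{\nu(u)}\in F(u)\}.$$

A condition in the Radin forcing $\mathbb R_{\vec U}$ has the form $p=\langle(u_1,B_1),\dots,(u_n,B_n),(\vec U,B)\rangle$. Here the $u_i\in V_\lambda$ are measure sequences, $B_i\in F(u_i)$ (or $B_i=\emptyset$, if $\lh(u_i)=0$), $(u_i,B_i)\in V_{\nu(u_{i+1})}$, and the \emph{top set} $B$ is in $F$. One extends a condition by shrinking its sets, and by inserting, in front of a pair $(u,C)$, pairs $(u',C')$ with $u'\in C$ and $C'\s C$. The \emph{Radin club} consists of the ordinals $\nu(u)<\lambda$ for $u$ occurring in the generic filter.

The \emph{stem} of $p$ is $\langle u_1,\dots,u_n\rangle$. The \emph{Prikry property} says that every statement is decided by an extension of $p$ with the same stem. Countably many conditions with the same stem have a common extension with that stem. In particular, $\mathbb R_{\vec U}$ has the $\kappa$-cc.

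Let $K$ be the set of measure sequences $u\in V_\lambda$ such that $\nu(u)$ is strongly inaccessible and $\lh(u)<\nu(u)^+$. Then $K\in U(\tau)$ for all $\tau<\min\{\theta,\kappa\}$, and $\nu$ is $({<}\lambda)$-to-one on $K$.

\begin{proof}[Proof of Theorem A]
Suppose that $\theta\ge\kappa$. For each strongly inaccessible $\nu<\lambda$, fix an enumeration $\langle t^\nu_\tau\mid\tau<\nu^+\rangle$ of a coherent family for $\nu$, and an injective sequence $\langle r^\nu_\gamma\mid\gamma<\nu^+\rangle$ of subsets of $\nu$. Apply $j$ to this assignment and evaluate at $\lambda$. Since $H_\kappa\s M$, we obtain a coherent family $\mathcal T=\{t_\tau\mid\tau<\kappa\}$ for $\lambda$, and an injective sequence $\langle r_\gamma\mid\gamma<\kappa\rangle$ of subsets of $\lambda$.

For $u\in K$, with $\nu:=\nu(u)$ and $\tau:=\lh(u)$, define $\psi_u:\kappa\to\lambda$ by
$$\psi_u(\gamma):=\begin{cases}t^\nu_\tau(\gamma'),&\text{if }\gamma'\in\dom(t^\nu_\tau)\text{ and }r_\gamma\cap\nu=r^\nu_{\gamma'};\\0,&\text{if there is no such }\gamma'.\end{cases}$$

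Let $\tau<\kappa$. We check that $\psi_u$ guesses $t_\tau$ at $\nu(u)$ for $U(\tau)$-almost all $u$. Suppose that $j(t_\tau)(\gamma^*)=\eta<\lambda$. As $|t_\tau^{-1}\{\eta\}|<\lambda$, we have $\gamma^*=j(\gamma)$ for some $\gamma$ with $t_\tau(\gamma)=\eta$. As $j(r_\gamma)\cap\lambda=r_\gamma$, we get $j(\psi)_{\vec U\restriction\tau}(\gamma^*)=t_\tau(\gamma)=\eta$. So $j(\psi)_{\vec U\restriction\tau}$ guesses $j(t_\tau)$ at $\lambda$, as needed.

In the extension, let $\mathcal I$ consist of the instructions $(\nu(u),\zeta,\psi_u)$, where $u\in K$ occurs in the generic filter and $\zeta$ is the successor of $\nu(u)$ in the Radin club. Their intervals are pairwise disjoint.

Suppose that $p$ forces that $\dot X\s\mathcal T$ has size $\kappa$. For $\kappa$ many $\tau$, there is $p_\tau\le p$ forcing that $t_\tau\in\dot X$. By inserting one more pair, we may assume that the stem of $p_\tau$ ends with some $u\in K$ such that $\psi_u$ guesses $t_\tau$ at $\nu(u)$. Pick $\tau,\tau'$ with $t_\tau\ne t_{\tau'}$ such that $p_\tau$ and $p_{\tau'}$ have the same stem. They have a common extension with that stem, whose top set contains only sequences $w$ with $\nu(w)>d(t_\tau,t_{\tau'})$. It forces that a member of $\mathcal I$ captures $t_\tau,t_{\tau'}$. Now apply Proposition~\ref{tree}.
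\end{proof}

For shorter sequences, we isolate two properties of the ground model that rule out Souslin trees in the extension.

\begin{defn}
A \emph{tree order} is a transitive relation $\prec$ on $\kappa$, contained in the usual order, in which the predecessors of each point form a chain. A \emph{branch} is a downward-closed chain of size $\kappa$. For $Y\s\kappa$, we write ${\prec}\restriction Y$ for the tree order ${\prec}\cap Y^2$.

Let $\lambda$ be strongly inaccessible. A \emph{ranked system} consists of tree orders $\langle\prec_i\mid i<\lambda\rangle$ and a $({<}\lambda)$-to-one map $\rk$ from $\lambda$ to the infinite regular cardinals below $\lambda$. It is \emph{branchless} iff no $\prec_i$ has a branch. A \emph{specialization} of the system on a set $a\s\kappa$ is a pair of maps $f:a\to\lambda$ and $c:[a]^2\to\lambda\setminus\omega$ such that, for all $\beta\in a$:
\begin{itemize}
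\item $c(\cdot,\beta)$ is injective on $a\cap\beta$;
\item if $\alpha\in a\cap\beta$, $f(\alpha)=f(\beta)$ and $\rk(i)\le c(\alpha,\beta)$, then $\alpha\nprec_i\beta$.
\end{itemize}
The two properties are:
\begin{itemize}
\item[(W)] Every tree order has at most $\kappa$ many branches.
\item[(S)] Every branchless ranked system has a specialization on $\kappa$.
\end{itemize}
\end{defn}

Note that two distinct branches of a tree order have bounded intersection.

\begin{thm}\label{short}
Suppose that \textup{(W)} and \textup{(S)} hold, and that $0<\theta<\kappa$. Then $\mathbb R_{\vec U}$ forces that there are no $\kappa$-Souslin trees.
\end{thm}
\begin{proof}
As $\theta<\kappa$, we have $K\in F$. A \emph{lower stem} of a condition $p$ is a stem with the same last entry as the stem of $p$. If the stem of $p$ is empty, its only lower stem is the empty one. There are fewer than $\lambda$ lower stems of $p$. The stem of any extension of $p$ has the form $s_0\cat s_1$, where $s_0$ is a lower stem of $p$ and the entries of $s_1$ come from the top set of $p$. Moreover, for each initial segment $s'$ of $s_1$, $s_0\cat s'$ is again the stem of an extension of $p$.

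\begin{claim}\label{cont}
If no condition with stem $s$ forces $\varphi$, then there is $A\in F$ such that no condition with stem $s\cat s'$, for $s'\in{}^{<\omega}A$, forces $\varphi$.
\end{claim}
\begin{proof}
Write $s=\langle u_1,\dots,u_n\rangle$. For each of the fewer than $\lambda$ possible sequences $e=\langle(u_1,B_1),\dots,(u_n,B_n)\rangle$, the Prikry property gives a condition $p_e=e'\cat\langle(\vec U,A_e)\rangle$ forcing $\neg\varphi$, where $e'$ is obtained from $e$ by shrinking its sets. Put $A':=\bigcap_eA_e$ and $A:=(A')^\circ$. A condition with stem $s\cat s'$, for $s'\in{}^{<\omega}A$, begins with some such $e$. On replacing $e$ by $e'$ and intersecting all later sets with $A'$, we get a common extension with $p_e$.
\end{proof}

Suppose toward a contradiction that $p^*$ forces that there is a $\kappa$-Souslin tree. In the extension, take such a tree in which every node has extensions on all higher levels. By Kurepa's lemma \cite[Proposition~7.9]{Ka}, for a cardinal $\chi<\kappa$, a tree of height $\kappa$ with all levels of size ${<}\chi$ has a chain of size $\kappa$. So every node has $|\lambda|$ many extensions on a single level. By recursion on $\gamma<\kappa$, choose a node higher than all nodes chosen earlier, and label it $\lambda\cdot\gamma$. Then choose distinct extensions of it on a single level, and label them $\lambda\cdot\gamma+i$, for $0<i<\lambda$. The labels inherit a tree order with no antichain of size $\kappa$. Let $\dot\lhd$ name this order if $p^*\in\dot G$, and the empty relation otherwise.

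Back in $V$, for a stem $s$, let $x\prec_sy$ iff some condition with stem $s$ forces that $x\mathrel{\dot\lhd}y$. Since conditions with the same stem have common extensions with that stem, $\prec_s$ is a tree order. We also have:
\begin{enumerate}[(a)]
\item If $\prec_s$ is nonempty, then for each $\gamma<\kappa$, the points $\lambda\cdot\gamma+i$, for $0<i<\lambda$, are $\prec_s$-above $\lambda\cdot\gamma$ and pairwise $\prec_s$-incomparable.
\item If $x\nprec_sy$, then there is $A(s,x,y)\in F$ such that $x\nprec_{s\cat s'}y$ for all stems $s\cat s'$ with $s'\in{}^{<\omega}A(s,x,y)$.
\item If $\tau<\theta$ and $x\prec_{s\cat\langle u\rangle}y$ for $U(\tau)$-almost all $u$, then $x\prec_sy$.
\end{enumerate}
Here (b) is an instance of Claim~\ref{cont}, and (c) follows from (b). By (W), let $\langle b_{s,\eta}\mid\eta<\kappa\rangle$ list all branches of $\prec_s$, padded with empty sets if necessary.

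\begin{claim}
For each $\alpha<\kappa$, there are $y_\alpha\in(\alpha,\kappa)$ and a condition $q_\alpha$ forcing $p^*\in\dot G$, such that $y_\alpha\notin\bigcup_{\eta<\alpha}b_{s,\eta}$ whenever $s$ is the stem of an extension of $q_\alpha$.
\end{claim}
\begin{proof}
This is trivial if no $\prec_s$ has a branch. So fix a stem $s^*$ and a branch $b^*$ of $\prec_{s^*}$. For a large enough regular $\Theta$, choose an increasing $\in$-chain $\langle M_n\mid n<\omega\rangle$ of elementary submodels of $H_\Theta$ of size $\lambda$, such that $M_0$ contains $\vec U$, $b^*$, the system of orders and the system of lists, and
$$V_\lambda\cup\theta\cup(\alpha+1)\s M_0.$$
This is where $\theta<\kappa$ is essential. Put $M_\omega:=\bigcup_nM_n$, and $\delta_n:=M_n\cap\kappa\in\kappa$ for $n\le\omega$. Two distinct branches of $\prec_s$ that belong to $M_n$ have no common point $\ge\delta_n$.

For $n<\omega$, let $z_n:=\min(b^*\setminus\delta_n)$. Let $b^n_s$ be the unique branch of $\prec_s$ in $M_n$ that contains $z_n$, or $\emptyset$ if there is none. The map $s\mapsto b^n_s$ belongs to $M_{n+1}$.

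By (a), we may pick $x\in b^*\setminus\delta_\omega$ of the form $\lambda\cdot\gamma$. As $z_n\prec_{s^*}x$ for all $n$, a single condition $p$ forces that $z_n\mathrel{\dot\lhd}x$ for all $n$. In particular, $p$ forces $p^*\in\dot G$. For any stem $s$, at most one branch of $\prec_s$ in $M_\omega$ contains $x$. So, by (a), at most one of the points $x+i$, for $0<i<\lambda$, lies on a branch of $\prec_s$ from $M_\omega$. We may therefore fix $y:=x+i$ that lies on no branch of $\prec_s$ from $M_\omega$, for any lower stem $s$ of $p$.

Let $N$ be the set of stems $s$ such that $z_n\prec_sx$ for all $n$, and $y$ lies on a branch of $\prec_s$ from $M_\omega$. No lower stem of $p$ is in $N$. If $s\in N$, then $z_n\prec_sx\prec_sy$ for all $n$, so that $y\in b^n_s$ for some $n$.

Suppose that $\tau<\theta$ and that $s\cat\langle u\rangle\in N$ for $U(\tau)$-almost all $u$. We show that $s\in N$. By (c), $z_n\prec_sx$ for all $n$. By countable completeness, there is $n<\omega$ such that $y$ belongs to
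$$b:=\{w<\kappa\mid w\in b^n_{s\cat\langle u\rangle}\text{ for }U(\tau)\text{-almost all }u\}.$$
By (c), $b$ is a $\prec_s$-chain. As $b\in M_{n+1}$ and $y\ge\delta_{n+1}$, $b$ is cofinal in $\kappa$. So its downward closure is a branch in $M_{n+1}$ that contains $y$, and $s\in N$.

Thus $\{u\mid s\cat\langle u\rangle\notin N\}\in F$ for every stem $s\notin N$. Let $q$ be obtained by intersecting the top set of $p$ with $K$ and with the diagonal intersection of these sets. By induction on the number of entries after the lower stem, the stem $s$ of an extension of $q$ is never in $N$. But such an $s$ satisfies $z_n\prec_sx$ for all $n$. So $y$ lies on no branch of $\prec_s$ from $M_\omega$. Since $b_{s,\eta}\in M_0$ for all $\eta<\alpha$, we may take $y_\alpha:=y$ and $q_\alpha:=q$.
\end{proof}

Fix $I\in[\kappa]^\kappa$ on which $y_\alpha$ is strictly increasing and the stem of $q_\alpha$ is constant. Let $S$ be the set of stems $s_0\cat s_1$, where $s_0$ is a lower stem of these conditions and $s_1\in{}^{<\omega}K$. Let $\rk(s_0\cat s_1)$ be $\nu(u)$ if $u$ is the last entry of $s_1$, and $\omega$ if $s_1$ is empty. Then $|S|=\lambda$, and $\rk$ is $({<}\lambda)$-to-one. For $s\in S$, the set
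$$Y_s:=\{y_\alpha\mid\alpha\in I,\ y_\alpha\notin\textstyle\bigcup_{\eta<\alpha}b_{s,\eta}\}$$
has bounded intersection with each branch of $\prec_s$. So the orders ${\prec_s}\restriction Y_s$ form a branchless ranked system. Let $(f,c)$ be a specialization given by (S), and shrink $I$ so that $f(y_\alpha)$ is constant on it.

For $\beta\in I$, let $B_\beta$ be the set of $u\in K$ such that $u\in A(s,x,y_\beta)$ whenever $s\in V_{\nu(u)}$ is a stem, $x<y_\beta$, $c(x,y_\beta)<\nu(u)$ and $x\nprec_sy_\beta$. Since $c(\cdot,y_\beta)$ is injective and $F$ is normal, $B_\beta\in F$. Let $q'_\beta$ be obtained by intersecting the top set of $q_\beta$ with $B_\beta$.

\begin{claim}
For $\alpha<\beta$ in $I$, no common extension of $q'_\alpha$ and $q'_\beta$ forces that $y_\alpha\mathrel{\dot\lhd}y_\beta$.
\end{claim}
\begin{proof}
Write the stem of a common extension as $s_0\cat s_1\cat s_2$, where $s_0$ is a lower stem, the entries $u$ of $s_1$ have $\nu(u)\le c(y_\alpha,y_\beta)$, and those of $s_2$ have $\nu(u)>c(y_\alpha,y_\beta)$. Then $s:=s_0\cat s_1$ is in $S$. It is the stem of an extension of $q_\alpha$ and of an extension of $q_\beta$, so $y_\alpha,y_\beta\in Y_s$. As $\rk(s)\le c(y_\alpha,y_\beta)$, we get $y_\alpha\nprec_sy_\beta$. The entries of $s_2$ are in $B_\beta$, and hence in $A(s,y_\alpha,y_\beta)$. So $y_\alpha\nprec_{s\cat s_2}y_\beta$.
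\end{proof}

By the $\kappa$-cc, there is a generic $G$ for which $\{y_\alpha\mid\alpha\in I,\ q'_\alpha\in G\}$ has size $\kappa$. Then $p^*\in G$, and this set is a $\lhd$-antichain. This is a contradiction.
\end{proof}

\section{A model in which Prikry forcing adds no Souslin tree}

It remains to force (W) and (S). The method is that of Laver and Shelah \cite{LS}, combined with Baumgartner's device \cite{Ba} for trees with few branches. Golshani and Shelah \cite{GS} used such a combination to specialize trees of size $\aleph_2$ one at a time. We need to treat $\lambda$ many orders at once, and this is the purpose of the map $c$.

Let $\lambda$ be strongly inaccessible and $\kappa=\lambda^+$. For a ranked system $\mathfrak s$, let $\mathbb Q(\mathfrak s)$ consist of the triples $(a,f,c)$, where $a\in[\kappa]^{<\lambda}$ and $(f,c)$ is a specialization of $\mathfrak s$ on $a$, ordered by extension. Any new point can be added to a condition, with any unused value of $f$ and with distinct unused values of $c$. So $\mathbb Q(\mathfrak s)$ adds a specialization on $\kappa$.

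A \emph{specializing iteration} is given by $\mathbb P_\eta$-names $\dot{\mathfrak s}_\eta=(\langle\dot\prec^\eta_i\mid i<\lambda\rangle,\dot\rk_\eta)$ for branchless ranked systems. A condition in $\mathbb P_\xi$ is a function $p$ with $\dom(p)\in[\xi]^{<\lambda}$ such that, for each $\eta\in\dom(p)$, $p(\eta)$ is a triple $(a_\eta(p),f_\eta(p),c_\eta(p))$ from the ground model, and $p\restriction\eta$ is a condition forcing that $p(\eta)\in\mathbb Q(\dot{\mathfrak s}_\eta)$. The order is coordinatewise extension. Directed unions of fewer than $\lambda$ conditions are conditions. So $\mathbb P_\xi$ is $({<}\lambda)$-directed-closed, and $\mathbb P_{\eta+1}$ is dense in $\mathbb P_\eta*\mathbb Q(\dot{\mathfrak s}_\eta)$.

\begin{lemma}\label{cc}
Suppose that some $({<}\lambda)$-closed notion of forcing $\mathbb S$ adds a uniform ultrafilter $\dot{\mathcal U}$ on $\mathcal P^V(\kappa)$ that contains $(E^\kappa_\lambda)^V$ and is closed under diagonal intersections of sequences from $V$.

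Then every specializing iteration of length $\le\kappa^+$ has the $\kappa$-cc.
\end{lemma}
\begin{proof}
It suffices to treat $\mathbb P_\xi$ for $\xi<\kappa^+$. For $r\in\mathbb S$, $\mathcal D_r:=\{Z\mid r\Vdash Z\in\dot{\mathcal U}\}$ is a normal filter on $\kappa$. A subset of $\kappa$, possibly from a forcing extension, is \emph{$r$-positive} iff it meets every member of $\mathcal D_r$. An $r$-positive set from $V$ belongs to $\mathcal D_{r'}$ for some $r'\le r$.

Identify $p\in\mathbb P_\xi$ with the set of its \emph{atoms}, namely the tuples
$$\langle\eta\rangle,\quad\langle\eta,\alpha\rangle,\quad\langle\eta,\alpha,f_\eta(p)(\alpha)\rangle,\quad\langle\eta,\alpha,\beta,c_\eta(p)(\alpha,\beta)\rangle,$$
where $\eta\in\dom(p)$ and $\alpha,\beta\in a_\eta(p)$, with $\alpha<\beta$ in the last case. There are $\kappa$ many possible atoms, and the order becomes reverse inclusion.

An \emph{array} is a pair $\mathbf p=(r,\langle p_\delta\mid\delta<\kappa\rangle)$ with $r\in\mathbb S$ and $p_\delta\in\mathbb P_\xi$. In connection with $\mathbf p$, ``almost all'' refers to $\mathcal D_r$. An array $\mathbf p'$ \emph{extends} $\mathbf p$ iff $r'\le r$ and $p'_\delta\le p_\delta$ for $\mathcal D_{r'}$-almost all $\delta$. An array is \emph{stable} iff each atom belongs either to almost all $p_\delta$ or to almost none. Its \emph{trace} is then the set of atoms of the first kind. By $\kappa$-completeness, the trace has size ${<}\lambda$, and is contained in almost all $p_\delta$. A pair of arrays is \emph{matched} iff both are stable and they have the same trace.

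Every array can be made stable by extending $r$. Indeed, code the atoms by ordinals below $\kappa$. Then $p_\delta\cap\delta$ is bounded in $\delta$ for $\delta\in E^\kappa_\lambda$, so by normality and $\lambda^{<\lambda}=\lambda$ it is constant on an $r$-positive set. Extending $r$ in a stable array does not change the trace. A decreasing sequence of fewer than $\lambda$ stable arrays has a lower bound, obtained by taking a lower bound in $\mathbb S$ and, for almost all $\delta$, the union of the conditions. This bound is stable, and its trace is the union of the traces. We always use such bounds at limit stages, so that pairs stay matched.

We prove the following by induction on $\xi<\kappa^+$:
\begin{itemize}
\item[$(*)_\xi$] For every matched pair $(\mathbf p^0,\mathbf p^1)$ in $\mathbb P_\xi$, and all $Z^0\in\mathcal D_{r^0}$ and $Z^1\in\mathcal D_{r^1}$, there are $\delta\in Z^0$ and $\epsilon\in Z^1$ such that $\delta<\epsilon$ and $p^0_\delta,p^1_\epsilon$ are compatible.
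\end{itemize}
Taking $\mathbf p^0=\mathbf p^1$, we see that $(*)_\xi$ implies the $\kappa$-cc. Assume that $(*)_\eta$ holds for all $\eta<\xi$.

\begin{claim}\label{sep}
Let $(\mathbf p^0,\mathbf p^1)$ be a matched pair in $\mathbb P_\xi$, and let $\eta<\xi$. Each of the following can be arranged by passing to a matched pair of extensions, and then persists under further extensions.
\begin{enumerate}
\item Given $\nu<\lambda$: for some $J\in[\lambda]^{<\lambda}$, almost all $p^0_\delta\restriction\eta$ force that $\{i\mid\dot\rk_\eta(i)\le\nu\}=J$.
\item Given $i<\lambda$ and $y^0,y^1:\kappa\to\kappa$ with $y^0(\delta)\ge\delta$ for all $\delta$: for $\mathcal D_{r^0}$-almost all $\delta$, for $\mathcal D_{r^1}$-almost all $\epsilon$, every common extension of $p^0_\delta\restriction\eta$ and $p^1_\epsilon\restriction\eta$ forces that $y^0(\delta)$ is not $\dot\prec^\eta_i$-below $y^1(\epsilon)$.
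\end{enumerate}
\end{claim}
\begin{proof}
The restrictions to $\eta$ form a matched pair in $\mathbb P_\eta$. It suffices to extend these, since putting back the coordinates $\ge\eta$ keeps a pair matched. So assume that the arrays are in $\mathbb P_\eta$.

Let $\mathbf p$ be any array in $\mathbb P_\eta$. By the $\kappa$-cc and $\kappa$-completeness, there is a least element $\pi(\mathbf p)$ among the Boolean values $\bigvee_{\delta\in Z}p_\delta$, for $Z\in\mathcal D_r$. It is nonzero. By $(*)_\eta$, we may fix a $\mathbb P_\eta$-generic $G$ containing both $\pi(\mathbf p^0)$ and $\pi(\mathbf p^1)$. Call $\mathbf p$ \emph{alive} iff $\pi(\mathbf p)\in G$, or equivalently, iff $\{\delta\mid p_\delta\in G\}$ is $r$-positive. We make two observations.

(A) Let $q\in G$, and let $\langle\varphi_\delta\mid\delta<\kappa\rangle\in V$ be a sequence of instances of a formula of the forcing language such that $\{\delta\mid p_\delta\in G\text{ and }V[G]\models\varphi_\delta\}$ is $r$-positive. Then $\mathbf p$ has a stable alive extension $\mathbf p'$ in which almost all $p'_\delta$ extend $q$ and force $\varphi_\delta$.

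To see this, we may assume that $q$ forces the positivity. For any $q'\le q$, the set of $\delta$ for which some common extension $p'_\delta$ of $q'$ and $p_\delta$ forces $\varphi_\delta$ is $r$-positive. Extending $r$, we get a stable $\mathbf p'$ of the required form with $0<\pi(\mathbf p')\le q'$. By density, one such $\mathbf p'$ is alive.

(B) Any two alive arrays have extensions that form a matched pair.

By (A), we may assume that both are stable. The trace of a stable alive array is contained in a member of $G$. So some $q\in G$ contains both traces, and (A) gives stable alive extensions whose traces contain $q$. Repeat this $\omega$ times. The two resulting sequences belong to $V$, and their lower bounds have the same trace.

For (1), apply (A) to $\mathbf p^0$ with a $q\in G$ that decides the set in question, and then apply (B). For (2), let $\prec$ be the interpretation of $\dot\prec^\eta_i$ in $V[G]$, and put
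$$B:=\{z<\kappa\mid\{\epsilon\mid p^1_\epsilon\in G\text{ and }z\prec y^1(\epsilon)\}\text{ is }r^1\text{-positive}\}.$$

$\br$ Suppose that $B$ is bounded. Fix $\gamma<\kappa$ and $q\in G$ forcing that $B\s\gamma$. For each $z\ge\gamma$, the $\kappa$-cc and $\kappa$-completeness give a single $Z\in\mathcal D_{r^1}$ such that, for $\epsilon\in Z$, every common extension of $q$ and $p^1_\epsilon$ forces that $z\nprec y^1(\epsilon)$. This applies to $z=y^0(\delta)$ for all $\delta\ge\gamma$. So it suffices to make almost all $p^1_\epsilon$ extend $q$, using (A), and then to apply (B).

$\br$ Suppose that $B$ is unbounded. As $\prec$ has no branch, $B$ has two incomparable points. No $y^0(\delta)$ is above both. So, for one of them, say $z$, the set $\{\delta\mid p^0_\delta\in G\text{ and }z\nprec y^0(\delta)\}$ is $r^0$-positive. By (A) and (B), pass to a matched pair in which almost all $p^0_\delta$ force $z\nprec y^0(\delta)$, and almost all $p^1_\epsilon$ force $z\prec y^1(\epsilon)$. For $\delta>z$ we have $z<y^0(\delta)$, so these two statements exclude $y^0(\delta)\prec y^1(\epsilon)$.
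\end{proof}

To prove $(*)_\xi$, we extend the given matched pair in $\omega$ rounds. Let $(\mathbf p^0,\mathbf p^1)$ be the pair at the start of round $n$. Extend $r^0$ and $r^1$ so that there is an infinite cardinal $\nu_n<\lambda$, larger than $\nu_m$ for $m<n$, such that for $\ell<2$ and almost all $\delta$, $|p^\ell_\delta|\le\nu_n$ and all values of the maps $c_\eta(p^\ell_\delta)$ are below $\nu_n$. Let $R_n$ be the set of $\eta$ for which $\langle\eta\rangle$ is in the trace. For $\eta\in R_n$ and $\ell<2$, fix a set $\mathcal Y^\ell_{\eta,n}$ of $\nu_n$ many functions $y:\kappa\to\kappa$ with $y(\delta)\ge\delta$, such that for almost all $\delta$,
$$a_\eta(p^\ell_\delta)\setminus\delta\s\{y(\delta)\mid y\in\mathcal Y^\ell_{\eta,n}\}.$$
Apply Claim~\ref{sep}(1) with $\nu_n$ to each $\eta\in R_n$, obtaining sets $J_{\eta,n}$. Then apply Claim~\ref{sep}(2) to all $\eta\in R_n$, $i\in J_{\eta,n}$, $y^0\in\mathcal Y^0_{\eta,n}$ and $y^1\in\mathcal Y^1_{\eta,n}$. This takes fewer than $\lambda$ steps, and completes round $n$.

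Let $(\mathbf q^0,\mathbf q^1)$ be the matched pair obtained in the limit. Put $R:=\bigcup_nR_n$ and $\nu:=\sup_n\nu_n$, so that $\nu$ is a singular cardinal. For $\eta\in R$, let $a_\eta$ be the set of $\alpha$ for which $\langle\eta,\alpha\rangle$ is in the final trace. Since there are only $\lambda$ many possible values of $f$ and $c$, stability implies that the trace also contains atoms fixing these values on $a_\eta$ and $[a_\eta]^2$.

By completeness and normality, we can choose first $\delta\in Z^0$, and then $\epsilon\in Z^1$ above it, such that:
\begin{itemize}
\item each of the fewer than $\lambda$ statements that were arranged to hold almost everywhere is true of $\delta$, of $\epsilon$, or of $(\delta,\epsilon)$, as appropriate;
\item $q^0_\delta\cap q^1_\epsilon$ is the trace, and in particular $\dom(q^0_\delta)\cap\dom(q^1_\epsilon)=R$;
\item for $\eta\in R$, $a_\eta(q^0_\delta)\cap\delta=a_\eta=a_\eta(q^1_\epsilon)\cap\epsilon$ and $a_\eta(q^0_\delta)\s\epsilon$.
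\end{itemize}
To turn $q^0_\delta\cup q^1_\epsilon$ into a condition $q$, we must define $c_\eta(q)(\alpha,\beta)$ for $\eta\in R$, $\alpha\in a_\eta(q^0_\delta)\setminus\delta$ and $\beta\in a_\eta(q^1_\epsilon)\setminus\epsilon$. Choose these values in the interval $[\nu,\nu+\nu)$, injectively in $\alpha$. The old values are below $\nu$, so each $c_\eta(q)(\cdot,\beta)$ is injective.

We check by induction on $\eta$ that $q\restriction\eta$ is a condition. The only thing to verify is that, for $\eta,\alpha,\beta$ as above, $q\restriction\eta$ forces that $\alpha$ is not $\dot\prec^\eta_i$-below $\beta$ whenever $\dot\rk_\eta(i)<\nu+\nu$. Ranks are regular cardinals, and $[\nu,\nu+\nu)$ contains none. So any such $i$ belongs to $J_{\eta,n}$ for all large $n$. For all large $n$, we also have $\alpha=y^0(\delta)$ and $\beta=y^1(\epsilon)$ for some $y^\ell\in\mathcal Y^\ell_{\eta,n}$. Thus the required statement was secured in one of the rounds. Hence $q$ is a common extension, and $(*)_\xi$ holds.
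\end{proof}

For (W), we need a version for wide trees of a branch lemma of Jensen and Schlechta \cite{JS} and Unger \cite{Un}. We include the proof, which is theirs.

\begin{lemma}\label{branch}
Suppose that $2^\lambda>\kappa$, that $\mathbb Q$ has the $\kappa$-cc, and that $\mathbb T$ is $({<}\kappa)$-closed. Then a tree order in $V^{\mathbb Q}$ acquires no new branch in $V^{\mathbb Q\times\mathbb T}$.
\end{lemma}
\begin{proof}
Suppose not, and work below a condition forcing that $\dot b$ is a new branch. In $V^{\mathbb Q}$, no condition of $\mathbb T$ decides all the statements $z\in\dot b$. So, given $q\in\mathbb Q$ and $t_0,t_1\in\mathbb T$, there are $q'\le q$, $t'_0\le t_0$, $t_1'\le t_1$ and $z<\kappa$ such that $(q',t'_0)$ and $(q',t'_1)$ decide $z\in\dot b$ in opposite ways. Iterate this, each time with a $q$ incompatible with all earlier $q'$, taking lower bounds in $\mathbb T$ at limits. The process ends before $\kappa$. Thus every $t\in\mathbb T$ has two extensions for which there is $\gamma<\kappa$ such that, in $V^{\mathbb Q}$, they force opposite answers to $z\in\dot b$ for some $z<\gamma$.

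Build $\langle t_\sigma\mid\sigma\in{}^{\le\lambda}2\rangle$, splitting in this way at successor steps and taking lower bounds at limits. As $2^{<\lambda}=\lambda$, one $\gamma<\kappa$ serves for all the splittings. In $V^{\mathbb Q}$, for each $\sigma\in({}^\lambda2)^V$, choose $y_\sigma\ge\gamma$ that some extension of $t_\sigma$ forces into $\dot b$. For distinct $\sigma$, these points have distinct sets of predecessors below $\gamma$. So $(2^\lambda)^V$ injects into $\kappa$, contradicting the $\kappa$-cc.
\end{proof}

We also use Mitchell's forcing $\mathbb M$ for a Mahlo cardinal $\mu>\kappa$. Its conditions are pairs $(a,t)$, where $a\in\mathbb A:=\add(\lambda,\mu)$, $t$ is a function with $\dom(t)\in[\mu]^{\le\lambda}$, and each $t(\alpha)$ is an $\add(\lambda,\alpha)$-name for a condition in $\add(\kappa,1)$. We let $(a',t')\le(a,t)$ iff $a'\supseteq a$, $\dom(t')\supseteq\dom(t)$, and $a'\restriction\alpha$ forces $t'(\alpha)\le t(\alpha)$ for all $\alpha\in\dom(t)$.

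\begin{fact}[\cite{Mi}, \cite{Ab}]\label{mitchell}
Let $H$ be $\mathbb M$-generic.
\begin{enumerate}
\item $\mathbb M$ is $({<}\lambda)$-directed-closed, has the $\mu$-cc, preserves $\kappa$, and forces $2^\lambda=2^\kappa=\mu=\kappa^+$.
\item $\mathbb T:=\{(a,t)\in\mathbb M\mid a=\emptyset\}$ is $({<}\kappa)$-directed-closed and has size $\mu$, and the natural map from $\mathbb A\times\mathbb T$ to $\mathbb M$ is a projection.
\item Every subset of $\kappa$ in $V[H]$ lies in $V[H\restriction\alpha]$ for some $\alpha\in(\kappa,\mu)$ that is inaccessible in $V$. In such a model, $2^\lambda=\alpha=\kappa^+$, and the quotient of $\mathbb M$ is a projection of the product of $\mathbb A$ with a $({<}\kappa)$-closed poset.
\end{enumerate}
\end{fact}

\begin{thm}\label{model}
Suppose that $\lambda<\kappa<\mu$, where $\lambda$ is strongly inaccessible, $\kappa$ is supercompact and $\mu$ is Mahlo. Let $g$ be $\col(\lambda,{<}\kappa)$-generic over $V$, and let $H$ be generic for the poset $\mathbb M$ of $V[g]$.

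Then, in $V_1:=V[g][H]$, there is a $\kappa$-cc specializing iteration $\mathbb P_\mu$ that forces \textup{(W)} and \textup{(S)}.
\end{thm}
\begin{proof}
We first verify two properties of $V_1$.

\begin{claim}
$V_1$ satisfies the hypothesis of Lemma~\ref{cc}.
\end{claim}
\begin{proof}
In $V$, fix $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\mu$ and ${}^\mu M\s M$. We force over $V_1$ in three steps, each of them $({<}\lambda)$-closed.

First, force with $(\mathbb A\times\mathbb T)/H$, obtaining $V[g][H_{\mathbb A}\times H_{\mathbb T}]$. A decreasing sequence of length ${<}\lambda$ in this quotient belongs to $V[g]$. Its coordinatewise union is a lower bound in the product and a greatest lower bound in $\mathbb M$, and so belongs to the quotient.

Second, add a generic $g'$ for $\col(\lambda,[\kappa,j(\kappa)))$. By the absorption theorem for the L\'evy collapse \cite[\S14]{Cu}, in $M[g]$ this collapse is equivalent to its product with the $({<}\lambda)$-closed poset $\mathbb T$ of size $\mu<j(\kappa)$. So $g*(H_{\mathbb T}\times g')$ may be rearranged as a $\col(\lambda,{<}j(\kappa))$-generic $g^*$, and $j$ lifts to $j:V[g]\to M[g^*]$. In $M[g^*]$, $j[H_{\mathbb T}]$ is a directed subset of $j(\mathbb T)$ of size ${<}j(\kappa)$, so it has a lower bound $m$.

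Third, force with the product of $j(\mathbb T)$ below $m$ and $\add(\lambda,j(\mu)\setminus j[\mu])$. Together with the copy of $H_{\mathbb A}$ on the coordinates $j[\mu]$, this gives a generic for $j(\mathbb A\times\mathbb T)$ over $M[g^*]$ that contains $j[H_{\mathbb A}\times H_{\mathbb T}]$.

So $j$ lifts to $V[g][H_{\mathbb A}\times H_{\mathbb T}]\supseteq V_1$. Let $\mathcal U:=\{Z\in\mathcal P^{V_1}(\kappa)\mid\kappa\in j(Z)\}$. No sequences of ordinals of length ${<}\lambda$ were added, so $\kappa$ has cofinality $\lambda$ in the target model. Hence $\mathcal U$ is as required.
\end{proof}

\begin{claim}\label{few}
If $\mathbb P\in V_1$ has the $\kappa$-cc and size $\le\kappa$, then $\mathbb P$ forces \textup{(W)}.
\end{claim}
\begin{proof}
Let $G$ be $\mathbb P$-generic over $V_1$, and let $\prec$ be a tree order in $V_1[G]$. A copy of $\mathbb P$ and a name for $\prec$ are coded by a subset of $\kappa$. So they lie in a model $V':=V[g][H\restriction\alpha]$ as in Fact~\ref{mitchell}(3), where $\mathbb P$ also has the $\kappa$-cc. Then $V_1[G]$ is contained in an extension $V'[G\times G_{\mathbb A}\times G']$ by $\mathbb P\times\mathbb A\times\mathbb T'$, for some $\mathbb T'$ that is $({<}\kappa)$-closed in $V'$.

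Since $\mathbb A$ is $\kappa$-Knaster, $\mathbb P\times\mathbb A\times\mathbb A$ has the $\kappa$-cc in $V'$. By Lemma~\ref{branch}, every branch of $\prec$ from $V_1[G]$ lies in $V'[G\times G_{\mathbb A}]$. In fact, it lies in $V'[G]$. Otherwise, for each $\gamma<\kappa$ there would be two conditions in $\mathbb A$ that force the same value for the part of the branch below $\gamma$, and disagree about a larger point. For a sparse enough set of $\gamma$, these pairs would form an antichain of size $\kappa$ in $\mathbb A\times\mathbb A$, lying in $V'[G]$.

Finally, $(2^\kappa)^{V'[G]}<\mu$, and $\mu=\kappa^+$ in $V_1[G]$.
\end{proof}

Next we recall Baumgartner's device. Suppose that the branches of a tree order $\prec$ are listed without repetition as $\langle b_\iota\mid\iota<\iota^*\rangle$, with $\iota^*\le\kappa$. Choose $m_\iota\in b_\iota\setminus\bigcup_{\iota'<\iota}b_{\iota'}$. The tails $b_\iota\setminus m_\iota$ are pairwise disjoint. Put
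$$Y({\prec}):=\kappa\setminus\bigcup\nolimits_{\iota<\iota^*}(b_\iota\setminus(m_\iota+1)).$$
Then ${\prec}\restriction Y({\prec})$ has no branch, and each $m_\iota$ is in $Y({\prec})$. If $\prec$ has no branch, then $Y({\prec})=\kappa$.

Now define the iteration in $V_1$. At stage $\eta<\mu$, the poset $\mathbb P_\eta$ has size $\le\kappa$, and has the $\kappa$-cc by Lemma~\ref{cc}. A bookkeeping function supplies a $\mathbb P_\eta$-name for a ranked system. Using Claim~\ref{few}, let $\dot{\mathfrak s}_\eta$ name the branchless system obtained from it by replacing each $\prec_i$ with ${\prec_i}\restriction Y({\prec_i})$, as computed in $V_1^{\mathbb P_\eta}$. By Lemma~\ref{cc}, $\mathbb P_\mu$ has the $\kappa$-cc. So every ranked system of the final model appears at some stage below $\mu$. As $2^\kappa=\mu$, the bookkeeping can be arranged to supply each of them at some stage.

Work in the final model. A branchless system was already branchless at the stage where it was treated, and so it received a specialization. Thus (S) holds.

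For (W), let $\prec$ be a tree order, and consider a stage at which it was treated as the $i^{\text{th}}$ order of some system. Let $Y$, $b_\iota$, $m_\iota$ and $(f,c)$ be the objects produced at that stage. The set $Y$ still contains no chain of size $\kappa$. Otherwise $f$ would be constant on such a chain, and some $c(\cdot,\beta)$ would inject $\lambda$ many points into $\rk(i)$. Now let $b$ be any branch of $\prec$, so that $|b\cap Y|<\kappa$. Each point of $b\setminus Y$ belongs to some $b_\iota$ with $m_\iota\in b\cap Y$. So $b\cap b_\iota$ is unbounded for some $\iota$, and then $b=b_\iota$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Laver \cite{La}, after a forcing of size $\lambda$, we may assume that the supercompactness of $\lambda$ is preserved by all $({<}\lambda)$-directed-closed notions of forcing. The forcing $\col(\lambda,{<}\kappa)*\mathbb M*\mathbb P_\mu$ of Theorem~\ref{model} is of this kind. It forces $\kappa=\lambda^+$, $2^\lambda=\mu=\lambda^{++}$, (W) and (S). Now apply Theorem~\ref{short}.
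\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem~\ref{model} to the least strongly inaccessible $\lambda$, and work in $V_1$. The poset $\mathbb P_\mu$ is $({<}\lambda)$-directed-closed, has the $\lambda^+$-cc, and has size $\mu=2^\lambda$. If $(f,c)$ is the specialization added at its first stage, then by density no ground model function bounds $f\restriction\lambda$. So $\mathbb P_\mu\in\mathbb C_\lambda$.

In the extension, a $\lambda^+$-Souslin tree would be isomorphic to a tree order with no branch. Make this order a member of rank $\omega$ of a branchless ranked system. Then (S) partitions the tree into $\lambda$ many antichains, which is impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} U.~Abraham, \emph{Aronszajn trees on $\aleph_2$ and $\aleph_3$}, Ann. Pure Appl. Logic 24 (1983), 213--230.
\bibitem{Ba} J.~E. Baumgartner, \emph{Applications of the proper forcing axiom}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 913--959.
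\bibitem{BR} A.~M. Brodsky and A.~Rinot, \emph{More notions of forcing add a Souslin tree}, Notre Dame J. Form. Log. 60 (2019), 437--455. arXiv:1607.07033.
\bibitem{Cu} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010.
\bibitem{EK} R.~Engelking and M.~Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. 57 (1965), 275--285.
\bibitem{Gi} M.~Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory, Springer, 2010.
\bibitem{GS} M.~Golshani and S.~Shelah, \emph{Specializing trees and answer to a question of Williams}, arXiv:1708.02719.
\bibitem{HRY} Y.~Hayut, A.~Rinot and Z.~You, \emph{More notions of forcing add a square}, arXiv:2607.23637.
\bibitem{JS} R.~B. Jensen and K.~Schlechta, \emph{Results on the generic Kurepa hypothesis}, Arch. Math. Logic 30 (1990), 13--27.
\bibitem{Ka} A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.
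\bibitem{LR} C.~Lambie-Hanson and A.~Rinot, \emph{A forcing axiom deciding the generalized Souslin Hypothesis}, Canad. J. Math. 71 (2019), 437--470.
\bibitem{La} R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978), 385--388.
\bibitem{LS} R.~Laver and S.~Shelah, \emph{The $\aleph_2$-Souslin hypothesis}, Trans. Amer. Math. Soc. 264 (1981), 411--417.
\bibitem{Mi} W.~Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic 5 (1972), 21--46.
\bibitem{Ri} A.~Rinot, \emph{Souslin trees at successors of regular cardinals}, arXiv:1812.08743.
\bibitem{Sh} S.~Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. 48 (1984), 1--47.
\bibitem{To87} S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.
\bibitem{To07} S.~Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Birkh\"auser, 2007.
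\bibitem{Un} S.~Unger, \emph{Fragility and indestructibility of the tree property}, Arch. Math. Logic 51 (2012), 635--645.
\end{thebibliography}

\end{document}
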